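# Rate of Stochastic Instability of Quasi-Isolated Conservative Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The divergence of trajectories of a conservative system under multiplicative white noise is considered. For a class of noises that includes random forces and nondegenerate incompressible or Hamiltonian perturbations, the stability index of individual trajectories is proved to be equal, within constant factors, to an index given by a deterministic linear equation. The factors do not depend on the system, the time, or the noise amplitude. The system may be nonstationary and the noise degenerate. This establishes stochastic instability for all finite-dimensional conservative systems and finds the order of its rate. If isolated trajectories diverge as $t^\beta$, nondegenerate noise of amplitude $\alpha$ produces a Lyapunov exponent of order $\alpha^{2/(2\beta+1)}$. If they diverge as $\exp(t^\beta)$, with $0<\beta<1$, the exponent is of order $|\ln\alpha|^{1-1/\beta}$.

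## I. Introduction

A physical system is never perfectly shielded from its environment. One would therefore like to know whether a weak random influence makes neighbouring trajectories diverge, and how fast. The second answer tells how long the system may be regarded as isolated.

Yukalov [1] called a system stochastically unstable when the limits of infinite time and of vanishing noise do not commute for its local stability index. He put forward the thesis that a suitable noise makes any system unstable in this sense. The thesis was supported by solvable examples and by a perturbative formula for multiplier matrices with a known eigenbasis. His index describes the averaged trajectory, which can behave quite differently from the individual ones.

For individual trajectories, positivity of the Lyapunov exponent goes back to Furstenberg [2] and has been extended to stochastic flows [3] and nonstationary matrix products [4]. The general quantitative results are lower bounds. Bednarski, DeWitt and Quas [5] proved that nondegenerate noise of amplitude $\alpha$ separates all exponents of a bounded matrix sequence by at least ${\rm const}\cdot\alpha^2$. They noted that particular sequences may give more. For conservative flows, bounds of order $\alpha^2$ are due to Bedrossian and Wu [6] and, with explicit constants independent of the drift, to Liu, Liu and Zhang [7]. The Fisher information method [8] gives a criterion for the exponent to be much larger than $\alpha^2$. The true order has been found in special situations, such as constant nilpotent drifts [9], planar Hamiltonian systems [10,11], and the Kolmogorov flow [7].

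Second moments of linear systems, in contrast, obey closed equations [12]. They have long served as a heuristic substitute for the exponent [13], and the substitution has been justified for certain large transfer matrices [14]. In general, however, a second moment gives only an upper bound, since it may be dominated by rare realizations.

The present paper proves the reverse bound. For example, let $M(t)$ be the multiplier matrix of any $d$-dimensional conservative linear system under shear noise, as defined below. Then

$$
\frac{S}{\pi^2d^2}-1\le\langle\!\langle\ln\|M(t)\|\rangle\!\rangle\le S+\frac12\ln d,\qquad S=\frac12\ln\frac{\langle\!\langle{\rm Tr}\,MM^T\rangle\!\rangle}{d}, \tag{1}
$$

where the double brackets denote averaging over the noise. To my knowledge, no earlier estimate gives the order of the instability rate for every drift. The proof uses an $L^2$ estimate on the sphere, in the tradition of [2,7], with a weight as in the method of Davies [15]. The new ingredients are the choice of the weight, a determinant identity, and a Hardy-type inequality along the orbits of the noise.

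## II. Stability Indices

Let $d\ge2$. Let $J(t)$ and $B_1(t),\dots,B_n(t)$ be real traceless $d\times d$ matrices, measurable and bounded on finite intervals. With independent standard Wiener processes $w_k$, consider the Stratonovich equation for the multiplier matrix, whose Itô form is

$$
dM=\Big(J+\frac{\alpha^2}{2}\sum_kB_k^2\Big)M\,dt+\alpha\sum_kB_kM\,dw_k,\qquad M(0)=1. \tag{2}
$$

The system is conservative, that is, $\det M=1$. If the coefficients have traces, the results apply to $M/(\det M)^{1/d}$. Nonlinear systems are treated in Section VII.

We write $\|\cdot\|$ for the spectral norm and $\|\cdot\|_F$ for the Frobenius norm. The propagator of the isolated system is $U(t,s)$, and its stability index is $\sigma_0(t,s)=\ln\|U(t,s)\|\ge0$.

**Definition 1.** The *pathwise index* is $\sigma(\alpha,t)=\ln\|M(t)\|$.

When $J$ is bounded, stationary, ergodic and independent of the noise, and the $B_k$ are constant, $\lim_{t\to\infty}\langle\!\langle\sigma\rangle\!\rangle/t$ is the almost sure Lyapunov exponent [16].

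**Definition 2.** The *quadratic index* is

$$
S(\alpha,t)=\frac12\ln\frac{{\rm Tr}\,C(t)}{d}, \tag{3}
$$

where $C$ solves the deterministic equation

$$
\dot C=JC+CJ^T+\alpha^2\sum_kB_kCB_k^T,\qquad C(0)=1. \tag{4}
$$

**Definition 3.** A matrix $N$ is a *shear* if $N^2=0$. The noise is *admissible* if there is a constant $\kappa\ge1$ and, at every time, a finite family of nilpotent matrices $N_j$ such that

$$
\sum_j\ell(N_j)^2\le\sum_k\ell(B_k)^2\le\kappa\sum_j\ell(N_j)^2 \tag{5}
$$

for every linear functional $\ell$ on matrices. We set $K=\pi\kappa$ if all $N_j$ are shears, and $K=4d^3\kappa$ otherwise.

We speak of *shear noise* if all $B_k$ are shears. In that case $K=\pi$. Constant matrices $B_k$ are admissible exactly when their linear span is spanned by nilpotent matrices. This includes noises spanning all traceless or all Hamiltonian matrices, since both spaces are spanned by shears.

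Summing (5) over coordinates gives

$$
\sum_j\|\mathcal TN_j\|^2\le\sum_k\|\mathcal TB_k\|^2\le\kappa\sum_j\|\mathcal TN_j\|^2 \tag{6}
$$

for every linear map $\mathcal T$ from matrices to a real Hilbert space.

**Remarks.** The index of [1] is $\ln\|\langle\!\langle M\rangle\!\rangle\|$. It can miss an instability: for shear noise, Eq. (2) gives $\langle\!\langle M(t)\rangle\!\rangle=U(t,0)$ for every $\alpha$. It can also indicate one that typical trajectories do not have. For the oscillator of [1], $\ln|M|$ is a multiple of a Wiener process, so the almost sure exponent is zero. This is why we use Definition 1.

## III. Estimates for the Multiplier Matrix

Fix $T>0$ and write $S=S(\alpha,T)$. Let $G(t)$ solve the equation adjoint to (4),

$$
-\dot G=J^TG+GJ+\alpha^2\sum_kB_k^TGB_k,\qquad G(T)=1. \tag{7}
$$

Iteration of the Duhamel formula gives $G(t)\ge U(T,t)^TU(T,t)>0$. Similarly, $C(t)>0$. Define

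$$
g(v)=v^TGv,\qquad |B|_G=\|G^{1/2}BG^{-1/2}\|_F,\qquad b(t)=\alpha^2\sum_k|B_k|_G^2 .
$$

Then $g(Bv)\le|B|_G^2\,g(v)$. Throughout, $\nu=1$ for shear noise and $\nu=d+1$ otherwise.

**Proposition 1.** For any noise, admissible or not,

$$
{\rm Tr}\,G(0)=d\,e^{2S},\qquad 0\le\int_0^Tb\,dt\le2dS, \tag{8}
$$

$$
\langle\!\langle\|M(T)\|_F^2\rangle\!\rangle\le d\,e^{2\nu S}. \tag{9}
$$

For shear noise, (9) is an equality.

**Proof.** By Eqs. (4) and (7), ${\rm Tr}(GC)$ is constant. This gives the first relation in (8). Since ${\rm Tr}\,J=0$,

$$
-\frac{d}{dt}\ln\det G=\alpha^2\sum_k{\rm Tr}\big(G^{-1}B_k^TGB_k\big)=b .
$$

Hence $\int_0^Tb\,dt=\ln\det G(0)\le d\ln[{\rm Tr}\,G(0)/d]=2dS$.

For $v(t)=M(t)v_0$, the Itô drift of $g(v)$ is $\alpha^2\sum_kv^TGB_k^2v$. It vanishes for shear noise and never exceeds $b\,g(v)$. Apply Gronwall's inequality, sum over an orthonormal basis of vectors $v_0$, and use (8). This gives (9). ∎

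Let $d\theta$ be the uniform probability measure on the unit sphere, and let $\|\cdot\|_2$ be the corresponding $L^2$ norm. For a matrix $B$, put

$$
L_Bf(v)=Bv\cdot\nabla f(v),\qquad h_B^2(v)=g(Bv)/g(v).
$$

If $B$ is traceless and $\omega$ is smooth and homogeneous of degree $-d$, then $\int L_B\omega\,d\theta=0$ (see the Appendix). All integrations by parts below use this identity.

**Proposition 2.** Let the noise be admissible, and let $u$ be a real function, smooth away from the origin and homogeneous of degree $-d/2$. Then

$$
\sum_k\int h_{B_k}^2u^2\,d\theta\le K\,\|u\|_2\Big(\sum_k|B_k|_G^2\Big)^{1/2}\Big(\sum_k\|L_{B_k}u\|_2^2\Big)^{1/2}. \tag{10}
$$

**Proof.** Let $N$ be nilpotent, write $h=h_N$, and set

$$
I=\sup_{v\ne0}\int_{-\infty}^{\infty}h^2(e^{\tau N}v)\,d\tau .
$$

We first show that $I\le K_0|N|_G$, with $K_0=\pi$ for a shear and $K_0=4d^3$ in general.

Let $N$ be a shear. If $Nv=0$, the integrand vanishes. Otherwise $v$ and $Nv$ are linearly independent, and

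$$
g(v+\tau Nv)=g(Nv)\big[(\tau-\tau_0)^2+\eta^2\big]
$$

for some real $\tau_0$ and $\eta>0$. The integrand equals $[(\tau-\tau_0)^2+\eta^2]^{-1}$, so the integral is $\pi/\eta$. Also, $1/\eta$ is the maximum of $h$ on the orbit, which is at most $|N|_G$.

For general nilpotent $N$, the components $P_i(\tau)$ of $G^{1/2}e^{\tau N}v$ are polynomials of degree at most $d-1$. Let $Z$ be the set of real parts of the roots of the nonzero components. It has at most $d(d-1)$ points, and outside it

$$
h^2=\frac{\sum_iP_i'^2}{\sum_iP_i^2}\le\max_{P_i\not\equiv0}\Big(\frac{P_i'}{P_i}\Big)^2\le\frac{(d-1)^2}{{\rm dist}(\tau,Z)^2}.
$$

Thus the set where $h>x$ has length at most $2d^3/x$. Since $h\le|N|_G$, the integral of $h^2$ is at most $\int_0^{|N|_G}2x\,(2d^3/x)\,dx=4d^3|N|_G$.

Next, for $R>0$, define the smooth function of degree zero

$$
\Psi(v)=\frac12\int_{-R}^R{\rm sgn}(\tau)\Big(1-\frac{|\tau|}{R}\Big)h^2(e^{\tau N}v)\,d\tau .
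$$

It satisfies $|\Psi|\le I/2$ and

$$
L_N\Psi=-h^2+\frac1{2R}\int_{-R}^Rh^2(e^{\tau N}v)\,d\tau .
$$

Multiply by $u^2$, integrate by parts on the sphere, and let $R\to\infty$. This yields

$$
\int h_N^2u^2\,d\theta\le I\int|u\,L_Nu|\,d\theta\le K_0|N|_G\,\|u\|_2\,\|L_Nu\|_2 . \tag{11}
$$

By (6), $\sum_kh_{B_k}^2\le\kappa\sum_jh_{N_j}^2$ pointwise. Sum (11) over the $N_j$ and use the Cauchy–Schwarz inequality. Finally, apply the left inequality of (6) to the maps $B\mapsto G^{1/2}BG^{-1/2}$ and $B\mapsto L_Bu$. This proves (10). ∎

The essential point is that the right side of (10) is linear in the norms $|B_k|_G$, whereas the pointwise bound on $h^2$ is quadratic.

**Proposition 3.** For admissible noise, set $\delta=1/(K^2d)$ and $p=d/2+\delta$. Then

$$
\langle\!\langle\|M(T)\|^{-p}\rangle\!\rangle\le2\exp(-2\delta S/3). \tag{12}
$$

**Proof.** Note that $\delta\le1/(2\pi^2)<0.051$. Put $a=d/2-\delta$ and

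$$
F(v,t)=\langle\!\langle|M^{-1}(t)v|^{-a}\rangle\!\rangle .
$$

All moments of $\|M\|$ and $\|M^{-1}\|$ are bounded on $[0,T]$. Hence $F$ is smooth for $v\ne0$, and one may differentiate under the average. Write $L_k=L_{B_k}$ and $h_k=h_{B_k}$. The Itô formula for $M^{-1}$ and Eq. (7) give, for almost every $t$,

$$
\partial_tF=-L_JF+\frac{\alpha^2}{2}\sum_kL_k^2F,\qquad \partial_tg=-L_Jg-\alpha^2g\sum_kh_k^2 . \tag{13}
$$

The function $u=Fg^{-\delta/2}$ is homogeneous of degree $-d/2$. Consider

$$
E(t)=\|u\|_2^2=\int F^2g^{-\delta}\,d\theta .
$$

In $\dot E$, the terms containing $J$ combine into $-\int L_J(u^2)\,d\theta=0$. Therefore

$$
\dot E=\alpha^2\sum_k\int\big(Fg^{-\delta}L_k^2F+\delta h_k^2u^2\big)\,d\theta .
$$

Let $y_k=L_kg/(2g)=v^TGB_kv/g(v)$, so that $y_k^2\le h_k^2$. We have

$$
L_kF=g^{\delta/2}(L_ku+\delta y_ku),\qquad L_k(Fg^{-\delta})=g^{-\delta/2}(L_ku-\delta y_ku).
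$$

Integration by parts gives

$$
\dot E=\alpha^2\sum_k\Big[-\|L_ku\|_2^2+\int(\delta^2y_k^2+\delta h_k^2)u^2\,d\theta\Big].
$$

Put $D^2=\alpha^2\sum_k\|L_ku\|_2^2$. By Proposition 2,

$$
\dot E\le-D^2+\delta(1+\delta)K\sqrt{bE}\,D\le\tfrac14K^2\delta^2(1+\delta)^2\,bE . \tag{14}
$$

Integrating and using (8), we get

$$
E(T)\le E(0)\exp\big[\tfrac12(1+\delta)^2\delta S\big]\le E(0)\,e^{2\delta S/3}.
$$

At $t=0$ we have $F=1$ on the sphere. By (8), $g(\theta)\ge e^{2S}(e\cdot\theta)^2$, where $e$ is a top unit eigenvector of $G(0)$. Estimate (A2) of the Appendix then gives $E(0)\le(9d)^\delta e^{-2\delta S}$.

At $t=T$ we have $g=1$ on the sphere. Apply identity (A1) to $\omega(v)=|M^{-1}v|^{-a}|v|^{-p}$, noting that $a+p=d$. This gives

$$
E(T)^{1/2}\ge\int F\,d\theta=\Big\langle\!\!\Big\langle\int|M(T)\theta|^{-p}\,d\theta\Big\rangle\!\!\Big\rangle\ge\langle\!\langle\|M(T)\|^{-p}\rangle\!\rangle .
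$$

Combining these bounds with $(9d)^{\delta/2}\le2$ proves (12). ∎

## IV. Equivalence of the Indices

**Theorem 1.** Let the noise be admissible, and put $c=(Kd)^{-2}$. For every drift $J$, amplitude $\alpha$ and time $t$,

$$
cS(\alpha,t)-1\le\langle\!\langle\sigma(\alpha,t)\rangle\!\rangle\le\nu S(\alpha,t)+\tfrac12\ln d . \tag{15}
$$

Moreover,

$$
{\rm Prob}(\sigma\le cS)\le2e^{-cdS/8},\qquad{\rm Prob}(\sigma\ge2\nu S)\le d\,e^{-2\nu S}. \tag{16}
$$

**Proof.** The upper bounds on $\sigma$ follow from (9) by the Jensen and Markov inequalities.

For the lower bounds, note that $\delta=cd$ and $1\le p\le13d/24$. Jensen's inequality and (12) give

$$
\langle\!\langle\sigma\rangle\!\rangle\ge\frac{2\delta}{3p}S-\frac{\ln2}{p}\ge cS-1 .
$$

Markov's inequality gives ${\rm Prob}(\sigma\le cS)\le2\exp[(pc-2\delta/3)S]$, and $pc-2\delta/3\le-\delta/8$. ∎

**Remarks.** For shear noise, (15) is inequality (1). Discrete time is covered as well. Take products of the factors $A_m(1+\alpha\xi_mN_m)$, with arbitrary $A_m$ of determinant one, shears $N_m$, and independent standard Gaussian variables $\xi_m$. They are obtained from (2) by switching on the noise and the drift alternately. No bound on $\|A_m\|$ is needed.

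**Proposition 4.** Let a second noise $B_j'$ satisfy $\sum_j\ell(B_j')^2\le\kappa'\sum_k\ell(B_k)^2$ for all $\ell$ and all times, with $\kappa'\ge1$. Then its quadratic index, for the same $J$ and $\alpha$, obeys

$$
S'\le[1+(\kappa'-1)d]\,S . \tag{17}
$$

**Proof.** As in (6), $\sum_jB_j'^TGB_j'\le\kappa'\sum_kB_k^TGB_k$. Also $\alpha^2\sum_kB_k^TGB_k\le bG$. Hence the solution $C'$ of Eq. (4) for the second noise satisfies

$$
\frac{d}{dt}{\rm Tr}(GC')\le(\kappa'-1)\,b\,{\rm Tr}(GC').
$$

Integrate and use (8). ∎

**Remarks.** By (15) and (17), two constant admissible noises with the same span produce exponents of the same order, uniformly in $J$ and $\alpha$.

Taking $B_j'=0$ gives $S\ge\sigma_0(t,0)-\frac12\ln d$. Thus shear noise of any strength cannot lower the exponent of the isolated system by more than the factor $\pi^2d^2$. Strong random rotations, by contrast, can bring the exponent arbitrarily close to zero [17].

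## V. Importance of Nilpotent Noise

For a single constant matrix $B$, nilpotency is necessary for Theorem 1. Take $J=0$. Then $M=e^{\alpha Bw(t)}$, so $\langle\!\langle\sigma\rangle\!\rangle\le|\alpha|\,\|B\|\sqrt t$. On the other hand,

$$
{\rm Tr}\,C(t)=\sum_{m\ge0}\frac{(\alpha^2t)^m}{m!}\|B^m\|_F^2\ge\exp(\alpha^2\rho^2t),
$$

where $\rho$ is the spectral radius of $B$. The lower bound in (15) therefore fails, for every $c>0$, unless $\rho=0$.

The constant $c$ must also depend on the dimension. In the plane, take $J=0$ and the three shears $B_k=e_k(e_k^\perp)^T$, with unit vectors $e_k$ at angles $0$, $\pi/3$, $2\pi/3$. For every unit vector $v$,

$$
\sum_k|B_kv|^2=\tfrac32,\qquad\sum_k(v\cdot B_kv)^2=\tfrac38 .
$$

The Itô formula gives the exponent $\lambda_*=3\alpha^2/8$, while $S=2\lambda_*t$.

Now embed this plane in $\mathbb R^d$. Let $J$ equal $-\lambda_*(d-2)/d$ on the plane and $2\lambda_*/d$ on its orthogonal complement, so that ${\rm Tr}\,J=0$. Then

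$$
\langle\!\langle\sigma\rangle\!\rangle/t\to2\lambda_*/d,\qquad S/t\to\lambda_*(d+2)/d .
$$

Thus the best constant for shear noise lies between $1/(\pi^2d^2)$ and $2/(d+2)$.

## VI. Laws of Weak-Noise Instability

Call the noise *transitive* if there are constants $\gamma_\pm>0$ such that, at all times and for all vectors $u,v$,

$$
\gamma_-|u|^2|v|^2\le\sum_k(u\cdot B_kv)^2\le\gamma_+|u|^2|v|^2 . \tag{18}
$$

In this section the noise is admissible and transitive.

Condition (18) gives $\sum_kB_k^TGB_k\ge\gamma_-({\rm Tr}\,G)\,1$. Hence $b\ge\gamma_-\alpha^2\,{\rm Tr}\,G\;{\rm Tr}\,G^{-1}\ge\gamma_-\alpha^2d^2$. By (8) and (15),

$$
S\ge\tfrac12\gamma_-d\,\alpha^2t,\qquad\langle\!\langle\sigma\rangle\!\rangle\ge\tfrac12c\,\gamma_-d\,\alpha^2t-1 . \tag{19}
$$

By (16) and the Borel–Cantelli lemma, for $\alpha\neq0$ one has almost surely $cS\le\sigma\le2\nu S$ at all large integer times.

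Estimate (19) recovers the universal order $\alpha^2$ of [5–7]. The actual rate is usually larger, and it can be found from the isolated system.

Let $J$ be bounded by a constant. It may be random, independently of the noise, in which case the brackets include averaging over $J$. Define

$$
s_-(\tau)=\inf_t\langle\!\langle\sigma_0(t+\tau,t)\rangle\!\rangle,\qquad s_+(\tau)=\sup\sigma_0(t+\tau,t),
$$

where the supremum is over $t$ and over realizations of $J$. Both functions are nonnegative and Lipschitz. Set

$$
R_\pm(\varepsilon)=\inf\Big\{r>0:\ \varepsilon\int_0^\infty e^{2s_\pm(\tau)-2r\tau}\,d\tau\le1\Big\}. \tag{20}
$$

**Theorem 2.** For every $\alpha\ne0$,

$$
c\,R_-(\gamma_-\alpha^2)\le\liminf_{t\to\infty}\frac{\langle\!\langle\sigma\rangle\!\rangle}{t}\le\limsup_{t\to\infty}\frac{\langle\!\langle\sigma\rangle\!\rangle}{t}\le\nu R_+(d\gamma_+\alpha^2). \tag{21}
$$

**Proof.** By (18), the matrix $\sum_kB_kCB_k^T$ lies between $\gamma_-({\rm Tr}\,C)\,1$ and $\gamma_+({\rm Tr}\,C)\,1$. Take the trace of the Duhamel formula for Eq. (4). For $m=e^{2S}$ this gives

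$$
\gamma_-\alpha^2\!\int_0^te^{2\sigma_0(t,s)}m(s)\,ds\le m(t)\le e^{2\sigma_0(t,0)}+d\gamma_+\alpha^2\!\int_0^te^{2\sigma_0(t,s)}m(s)\,ds . \tag{22}
$$

Let $r>R_+(d\gamma_+\alpha^2)$. The corresponding expression in (20) then equals some $q<1$. Its integrand is integrable and has a Lipschitz logarithm, so it is bounded by a constant $A$. Inequality (22) yields $m(t)e^{-2rt}\le A/(1-q)$. Hence $S\le rt+{\rm const}$.

Now let $0<r<R_-(\gamma_-\alpha^2)$. There is a finite $\tau_0$ such that

$$
f(\tau)=\gamma_-\alpha^2e^{2s_-(\tau)-2r\tau}
$$

is a probability density on $[0,\tau_0]$. For $t\ge\tau_0$, Jensen's inequality applied to the left part of (22) gives

$$
S(t)\ge\int_0^{\tau_0}f(\tau)\big[\sigma_0(t,t-\tau)-s_-(\tau)+r\tau+S(t-\tau)\big]\,d\tau .
$$

After averaging, the continuous function $\chi(t)=\langle\!\langle S(t)\rangle\!\rangle-rt$ satisfies

$$
\chi(t)\ge\int_0^{\tau_0}f(\tau)\,\chi(t-\tau)\,d\tau .
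$$

On $[0,\tau_0]$ we have $\chi\ge-r\tau_0$, since $S\ge0$. If $\chi$ later reached a lower level, the last inequality would fail at the first such time. Thus $\langle\!\langle S(t)\rangle\!\rangle\ge r(t-\tau_0)$.

Theorem 1, applied conditionally on $J$, completes the proof. ∎

Let $\lambda(\alpha)$ stand for either limit in (21), and let $\asymp$ denote equality within constant factors. Two subexponential types of divergence were singled out in [1].

*Power law.* Suppose $s_\pm(\tau)=\beta\ln(1+\tau)+O(1)$, with $\beta\ge0$. For small $r$ the integral in (20) is of order $r^{-2\beta-1}$. Therefore

$$
\lambda(\alpha)\asymp|\alpha|^{2/(2\beta+1)}\qquad(\alpha\to0). \tag{23}
$$

*Stretched exponential law.* Suppose $s_\pm(\tau)\asymp\tau^\beta$ for $\tau\ge1$, with $0<\beta<1$. The logarithm of the integral is then of order $r^{-\beta/(1-\beta)}$. Therefore

$$
\lambda(\alpha)\asymp\big|\ln|\alpha|\big|^{1-1/\beta}\qquad(\alpha\to0). \tag{24}
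$$

**Remarks.** The lower bounds in (23) and (24) need only the lower estimate of $s_-$. A constant Jordan block has $\beta=d-1$, and (23) then gives the scaling known for nilpotent drifts [9]. The inverse logarithm given by (24) at $\beta=1/2$ is familiar from disordered chains [18].

All intermediate exponents occur. Take $0<\zeta<1$, independent uniform phases $\varphi_m$, and the bounded stationary function

$$
a(t)=\sum_{m\ge0}2^{-m(1-\zeta)}\cos(2^{-m}t+\varphi_m).
$$

Its integral $\mathcal I$ over an interval of length $\tau\ge1$ is a sum of harmonics with amplitudes $2^{1+m\zeta}\sin(2^{-m-1}\tau)$. Hence $|\mathcal I|\le{\rm const}\cdot\tau^\zeta$.

The harmonic with $1\le2^{-m}\tau<2$ has an amplitude $A\asymp\tau^\zeta$. For every real $x$, the mean of $\ln|x+A\cos\varphi|$ over $\varphi$ is at least $\ln(A/2)$. Consequently $\langle\!\langle\ln|\mathcal I|\rangle\!\rangle\ge\zeta\ln\tau-{\rm const}$, and $\langle\!\langle|\mathcal I|\rangle\!\rangle\asymp\tau^\zeta$ by Jensen's inequality.

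If $J=a(t)N$, with $N$ the nilpotent Jordan block of size $d$, we obtain (23) with $\beta=(d-1)\zeta$. If $J=a(t)\,{\rm diag}(1,-1)$, we obtain (24) with $\beta=\zeta$.

## VII. General Nonlinear Situation

Consider on $\mathbb R^d$, or on a torus, the equation

$$
dx=V(x,t)\,dt+\alpha\sum_{k=1}^nX_k(x)\circ dW_k . \tag{25}
$$

The fields are smooth and divergence-free. Their spatial derivatives of all positive orders are bounded, and so are the $X_k$ themselves. Equation (25) generates a volume-preserving flow [19]. Let $M(t)$ be its derivative at a given initial point. The Itô drift is

$$
V_\alpha=V+\frac{\alpha^2}{2}\sum_k(X_k\cdot\nabla)X_k .
$$

We separate the part of the noise that does not move the trajectory, following the filtering idea of Elworthy, Le Jan and Li [20]. Let $X(x)$ be the matrix with columns $X_k(x)$. Choose a measurable family $P(x)$ of orthogonal projections of $\mathbb R^n$ with $XP=X$. One such choice is the projection onto the orthogonal complement of $\ker X$. Put

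$$
B_k(x)=\sum_lDX_l(x)\,[1-P(x)]_{lk},\qquad A_k(x)=DX_k(x)-B_k(x). \tag{26}
$$

Let $z(t)$ solve Eq. (25) driven by a Wiener process $w$. Along it, define $U$ by

$$
dU=\Big(DV_\alpha-\frac{\alpha^2}{2}\sum_kB_k^2\Big)U\,dt+\alpha\sum_kA_kU\,dw_k,\qquad U(0)=1 .
$$

Set $\tilde B_k=U^{-1}B_k(z)U$. Let $\tilde C$ solve Eq. (4) with zero drift and noise matrices $\tilde B_k$, and define

$$
S(\alpha,t)=\frac12\ln\frac{{\rm Tr}(U\tilde CU^T)}{d}. \tag{27}
$$

**Theorem 3.** If the matrices $B_k(x)$ are admissible with the same $K$ for all $x$, then

$$
c\,\langle\!\langle S\rangle\!\rangle-1\le\langle\!\langle\ln\|M(t)\|\rangle\!\rangle\le\nu\,\langle\!\langle S\rangle\!\rangle+\tfrac12\ln d . \tag{28}
$$

**Proof.** Take a Wiener process $w'$ independent of $w$, and set

$$
dW=P(z)\,dw+[1-P(z)]\,dw' .
$$

By Lévy's characterization, $W$ is a Wiener process. Since $X(z)\,dW=X(z)\,dw$, the trajectory driven by $W$ is $z$. Its multiplier obeys

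$$
dM=DV_\alpha M\,dt+\alpha\sum_kA_kM\,dw_k+\alpha\sum_kB_kM\,dw_k' .
$$

By the product rule, $M=UY$, where $Y$ solves Eq. (2) with zero drift, noise matrices $\tilde B_k$, and driving process $w'$. Since $\det M=\det Y=1$, also $\det U=1$.

Condition on $w$. The matrices $\tilde B_k$ become deterministic and locally bounded. They are admissible with the same $K$, because (5) is invariant under conjugation. After time $t$, switch off the noise and append a unit interval on which a traceless drift generates the matrix $U(t)$. This is possible because the group of matrices of determinant one is connected.

The resulting linear system has the multiplier $U(t)Y(t)=M(t)$ and the quadratic index (27). Apply Theorem 1 and average over $w$. ∎

*Random forces.* Let $x=(q,p)$ and $X_k=(0,f_k(q))$, with arbitrary $f_k$. Every linear combination of the matrices $DX_k$ is a shear. Hence (28) holds with $c=(\pi d)^{-2}$ and $\nu=1$, without any nondegeneracy assumption. In this case $d\,e^{2S}$ is the conditional mean of $\|M\|_F^2$ given $w$.

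*Homogeneous noise.* Let the fields come in pairs $e_j\cos(\mathbf k_j\cdot x)$ and $e_j\sin(\mathbf k_j\cdot x)$, with $e_j\cdot\mathbf k_j=0$. In each pair, let $P$ project onto the vector $(\cos\mathbf k_j\cdot x,\ \sin\mathbf k_j\cdot x)$.

Then $A_k=0$, $V_\alpha=V$, and $z$ has the law of the system under additive noise $\alpha\sum_je_j\,dw_j$. The index $S$ is given directly by Eqs. (3) and (4), with $J(t)=DV(z(t),t)$ and the constant shears $e_j\mathbf k_j^T$.

This noise can be made transitive. Take $\mathbf k_j=(1,j,\dots,j^{d-1})$ for $j=1,\dots,2d-1$. For each $j$, let the amplitude run over a basis of $\mathbf k_j^\perp$. For Hamiltonian noise, take only the amplitude $\Omega\mathbf k_j$, where $\Omega$ is the symplectic matrix.

Any $d$ of the $\mathbf k_j$ are linearly independent, so two hyperplanes cannot contain them all. The sum in (18) is therefore positive for nonzero $u$ and $v$, and (18) follows by compactness. Consequently, (19) and Theorem 2 hold for every drift $V$, with $J(t)=DV(z(t),t)$.

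## VIII. Conclusions

(i) *Instability of conservative systems.* In each dimension, one fixed noise gives $\langle\!\langle\sigma\rangle\!\rangle\to\infty$ as $t\to\infty$, for every conservative system considered here and every $\alpha\ne0$. At fixed time, $\langle\!\langle\sigma\rangle\!\rangle$ tends to the index of the isolated system as $\alpha\to0$. The two limits therefore fail to commute, unless the index of the isolated system already tends to infinity. This is the thesis of [1], in pathwise form. It cannot extend to all dissipative systems under bounded white noise, since uniform exponential stability persists in mean square for small $\alpha$ [12].

(ii) *Rate of instability.* Under admissible noise, rare realizations change the growth rate by at most a constant factor. The linear equation (4) thus determines the order of the Lyapunov exponent for every drift. It yields, in particular, the laws (23) and (24).

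(iii) *Limits of the result.* The theorems concern the largest exponent, Gaussian white noise, and finite dimension. They do not replace the estimates for all gaps in [5,14], or those for general manifolds in [6,7]. For nonlinear systems, the quadratic index must be evaluated along the perturbed trajectory. Whether the best constant in (1) is of order $d^{-1}$, $d^{-2}$, or in between remains open.

## Appendix

Let $\omega$ be continuous away from the origin and homogeneous of degree $-d$, and let $\det A=1$. Then

$$
\int\omega(A\theta)\,d\theta=\int\omega(\theta)\,d\theta . \tag{A1}
$$

To see this, integrate $\omega(Av)$ over the shell $1<|v|<2$ and change variables. The result is the integral of $\omega$ over $1<|A^{-1}v|<2$. In polar coordinates, each ray of this region contributes $\omega(\theta)\ln2$, which proves (A1). Taking $A=e^{\tau B}$ with $B$ traceless and differentiating at $\tau=0$ gives $\int L_B\omega\,d\theta=0$.

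For a unit vector $e$ and $0<\delta\le1/4$,

$$
\int|e\cdot\theta|^{-2\delta}\,d\theta\le(9d)^\delta . \tag{A2}
$$

Indeed, for a standard Gaussian vector $\xi$ in $\mathbb R^d$, the length and the direction are independent. Hence

$$
\int|e\cdot\theta|^{-1/2}\,d\theta=\frac{\langle\!\langle|\xi_1|^{-1/2}\rangle\!\rangle}{\langle\!\langle|\xi|^{-1/2}\rangle\!\rangle}\le\frac{\Gamma(1/4)}{2^{1/4}\sqrt\pi}\,d^{1/4}<(9d)^{1/4},
$$

where the denominator is bounded by Jensen's inequality. Raising to the power $4\delta\le1$ and applying Jensen's inequality again gives (A2).
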